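\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,vscale=0.75,hscale=0.8]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Bun}{\mathbf{Bun}^G}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Coh}{\mathbf{Coh}^-}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sto}{\rightsquigarrow}
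\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Factorization of Beilinson--Drinfeld Grassmannians along arbitrary subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hennion, Melani and Vezzosi attach a derived Grassmannian to a flag on a smooth projective surface, and prove that it factorizes over pairs of flags in good position. We define a Grassmannian $\Gr(W)$ for every subset $W$ of a locally Noetherian derived scheme of characteristic zero. This covers flags of any length in any dimension, and gives back their construction for locally closed $W$. For a non-trivial group and disjoint $W_1,W_2$, we prove that $\Gr(W_1\cup W_2)\simeq\Gr(W_1)\times\Gr(W_2)$ if and only if there is no specialization between $W_1$ and $W_2$. We then drop all position hypotheses: every finite partition of $W$ presents $\Gr(W)$ as a limit over a simplicial complex, and for groups of positive dimension we determine exactly which complexes are allowed. The factorization formulas hold for $G$-bundles, perfect complexes and almost perfect complexes.
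\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth curve and $G$ an affine algebraic group. The fiber $\mathrm{Gr}(W)$ of the Beilinson--Drinfeld Grassmannian at a finite set of points $W\subset X$ classifies $G$-bundles on $X$ trivialized away from $W$. Its basic property is \emph{factorization}: for disjoint $W_1$ and $W_2$ one has
\[
\mathrm{Gr}(W_1\cup W_2)\simeq \mathrm{Gr}(W_1)\times\mathrm{Gr}(W_2),
\]
and this persists when the points move in families (see \cite[\S3]{Zhu}).

In \cite{HMV}, Hennion, Melani and Vezzosi take $X$ to be a smooth projective surface, and replace $W$ by a \emph{flag} $F=(D,Z)$, made of an effective divisor and a finite subscheme $Z\subset D$. Their derived Grassmannian classifies bundles with compatible trivializations on $X\sm D$ and on the formal neighbourhood of $Z$. They prove \cite[Theorem 6.2.1]{HMV} that the Grassmannian of $F_1\cup F_2$ is the product of those of $F_1$ and $F_2$ when the pair is \emph{good}: $D_1\cap D_2$ must be a relative Cartier divisor in each $D_i$, and equal to $Z_1\cap Z_2$. Varieties of higher dimension, and families of nested closed subsets, are left there as a future direction.

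In higher dimension flags are longer, and one may want to trivialize a bundle along any union of strata. We construct a Grassmannian for all such data, decide when it factorizes, and give the formula that replaces the product when it does not. Here is a description of the results.

\medskip
\noindent\textbf{The Grassmannian of a subset.} Let $Y$ be a locally Noetherian derived scheme over a field of characteristic zero. In Section \ref{sec:subsets} we define a prestack $\Bun_C$ over $Y$ of \emph{$G$-bundles on $C$}, for any subset $C$ of the topological space $|Y|$. It is built from a Bousfield localization, which is restriction if $C$ is open and completion if $C$ is closed. For $W'\subset W\subset|Y|$ and $C=|Y|\sm W$ we put
\[
\Gr(W):=\fib\big(\Bun_Y\to\Bun_C\big),\qquad \Gr(W'|W):=\fib\big(\Bun_{C\cup W'}\to\Bun_C\big),
\]
the fibers being taken at the trivial bundle. Thus $\Gr(W'|W)$ retains the part of a modification along $W$ that takes place on $W'$. The flag Grassmannian of \cite{HMV} at $(D,Z)$ is $\Gr(D\sm Z)$ (Proposition \ref{prop:compare}).

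\medskip
\noindent\textbf{Factorization.} A \emph{chain} is a finite subset of $|Y|$ totally ordered by specialization. Two subsets are \emph{independent} if no chain meets both. Given a finite partition $W=\bigsqcup_{i\in I}W_i$ and $J\subset I$, write $W_J=\bigcup_{j\in J}W_j$. The \emph{nerve} of the partition is the simplicial complex of those $J$ for which some chain meets every $W_j$, $j\in J$.

\begin{thmintro}\label{thm:A}
Let $W=\bigsqcup_{i\in I}W_i$ be a finite partition of an arbitrary subset of $|Y|$.
\begin{enumerate}
\item If a simplicial complex $K$ on $I$ contains the nerve, then
\[
\Gr(W)\longrightarrow\lim_{J\in K}\Gr(W_J|W)
\]
is an equivalence. If $\dim G>0$, it is an equivalence for no other $K$.
\item If the $W_i$ are pairwise independent, then $\Gr(W)\simeq\prod_i\Gr(W_i)$.
\item If $G\neq1$ and $W_1,W_2$ are disjoint but not independent, then the prestacks $\Gr(W_1\cup W_2)$ and $\Gr(W_1)\times\Gr(W_2)$ over $Y$ are not equivalent.
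\end{enumerate}
The equivalences in \textup{(1)} and \textup{(2)} also hold for perfect and for almost perfect complexes.
\end{thmintro}

Part (2), for two locally closed subsets, gives the factorization formula of \cite{HMV}. The argument given there is not really confined to surfaces, but it does use that flags have two steps, and it is stated for bundles and perfect complexes only. Part (1) needs no assumption on the position of the $W_i$. On a variety of dimension $d$, it says that the Grassmannian of a nowhere dense subset is determined by the pieces of \emph{any} finite partition, taken at most $d$ at a time, and that $d$ is optimal (Corollary \ref{cor:dim}). For $d=1$ this is the classical formula. We also obtain a restricted product formula for infinite independent families (Proposition \ref{prop:infinite}) and, in every dimension, a $2$-Segal simplicial Grassmannian with a flat connection (Corollary \ref{cor:segal}).

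\medskip
\noindent\textbf{Gluing.} Theorem \ref{thm:A} rests on a gluing criterion (Theorem \ref{thm:glue}): bundles and (almost) perfect complexes glue along a finite cover by subsets when every chain lies in one member of the cover, and, finite groups aside, only then. Gluing all modules is a Noetherian induction. That the glued module is (almost) perfect is checked over a product of completed local rings. For the converse, we use blow-ups to make an uncovered chain maximal, and then split off its adelic ring from the obstruction to gluing.

\medskip
\noindent\textbf{Leftovers.} We do not prove that $\Gr(W)$ is representable for general $W$, and we do not treat chiral products. Like \cite[Theorem 6.2.1]{HMV}, Theorem \ref{thm:A} concerns prestacks over $Y$. The equivalences pass to global sections; we make no such claim for the two converse statements.

\medskip
\noindent\textbf{Related works.} Formal gluing along flags was developed in \cite{HPV,HMV}. Other Grassmannians of a fixed flag on a surface are studied in \cite{MMV}. Localizations at arbitrary subsets of the spectrum go back to Neeman \cite{Nee}, and were computed by Nakamura and Yoshino \cite{NY}. For discrete rings, Lemma \ref{lem:loc} and the product decomposition used in Lemma \ref{lem:defect} are theirs. The idea that chains of primes control such localizations comes from adelic descent \cite{Gro,BG,AMGR} and from the thread sets of Bellumat \cite{Bel}; Proposition \ref{prop:linear} is in this line. Products of completed local rings are the basic flat cotorsion modules of Enochs \cite{Eno}. The Tannakian treatment of bundles and the $2$-Segal formulation follow \cite{HMV}.

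\medskip
\noindent\textbf{Notations.} We work over a field $k$ of characteristic zero, inside a fixed universe, and $G$ is an affine group scheme of finite type over $k$. Tensor products and $\Hom$'s are derived. A derived ring $A$ is connective; it is Noetherian if $\pi_0A$ is Noetherian and each $\pi_nA$ is finitely generated over it. A \emph{test scheme} is a Noetherian derived affine scheme $T=\Spec A$ over $Y$, and a \emph{prestack over $Y$} is a presheaf on test schemes. A subset of $|Y|$ and its preimage in $|T|$ have the same name. We write $x\sto y$ if $y$ lies in the closure $\bar x$ of $x$, and $C^\uparrow$ for the set of generizations of points of $C$. A \emph{tensor functor} is a $k$-linear, colimit preserving, symmetric monoidal functor.

\section{Sheaves and bundles on a subset}\label{sec:subsets}

Throughout this section $T=\Spec A$ is a test scheme.

\subsection{Localization at a subset}

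For a closed subset $Z=V(f_1,\dots,f_n)$ and $M\in\Mod_A$, put
\[
\Gamma_ZM=M\otimes\bigotimes_i\fib(A\to A[f_i^{-1}]),\qquad \Lambda_ZM=\Hom_A(\Gamma_ZA,M).
\]
So $\Lambda_Z$ is derived completion. For a point $x$ with prime ideal $\mathfrak p$, put $\Gamma_xM=\Gamma_{\bar x}(M_{\mathfrak p})\simeq M\otimes\Gamma_xA$, and let $\supp M=\{x\mid\Gamma_xM\neq0\}$. We use the following standard facts (see \cite{BIK}).
\begin{itemize}
\item[(S1)] A module with empty support is zero. (Localize at a minimal prime of the support of $\pi_*M$.)
\item[(S2)] We have $\supp\Gamma_ZM=Z\cap\supp M$. For $x\in Z$, the functor $\Gamma_x$ inverts $\Gamma_ZM\to M\to\Lambda_ZM$.
\item[(S3)] For $f\colon T'=\Spec A'\to T$, the module $\Gamma_xA\otimes_A\Gamma_{x'}A'$ is $\Gamma_{x'}A'$ if $f(x')=x$, and zero otherwise. Hence $\supp f^*M\subset f^{-1}(\supp M)$ and $\supp f_*M'=f(\supp M')$.
\end{itemize}

Let $C\subset|T|$. A module is \emph{$C$-acyclic} if its support misses $C$. A map is a \emph{$C$-equivalence} if its fiber is $C$-acyclic. A module $M$ is \emph{$C$-local} if $\Hom(N,M)=0$ for all $C$-acyclic $N$. The $C$-acyclic modules form the kernel of $-\otimes\bigoplus_{x\in C}\Gamma_xA$. So the $C$-local ones form a presentable symmetric monoidal $\infty$-category $\cD_C(T)$, and the localization
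\[
L_C\colon\Mod_A\longrightarrow\cD_C(T)
\]
is a tensor functor \cite[2.2.1.9]{HA}. We write $L_x$ for $L_{\{x\}}$.

Local modules are stable under limits, and a $C$-local module is $C'$-local for $C'\supset C$. If $N$ is a module over a commutative $A$-algebra $B$, then $N\to L_CN$ is a map of $B$-modules. By (S3) and the universal property of localization, $\cD_C(T)$ is contravariantly functorial for maps of pairs $(T',C')\to(T,C)$, and $f_*L_{f^{-1}C}\simeq L_Cf_*$. By (S1), we have $L_U=j_*j^*$ for an open immersion $j\colon U\to T$, and $L_{\{x\}^\uparrow}M=M_{\mathfrak p}$.

\begin{lem}\label{lem:loc}
Let $Z\subset|T|$ be closed and $C\subset|T|$ arbitrary.
\begin{enumerate}
\item If $M$ is $C$-local, then $\Lambda_ZM$ is $(C\cap Z)$-local. Hence $\Lambda_ZL_C\simeq L_{C\cap Z}$. In particular $L_Z=\Lambda_Z$ and $L_xM=\Lambda_{\bar x}(M_{\mathfrak p})$.
\item A $C$-local module is supported on $C^\uparrow$.
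\item For every $M$ we have $L_CM\simeq L_{C\sm Z}M\times_{L_{C\sm Z}L_{C\cap Z}M}L_{C\cap Z}M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $N$ is $(C\cap Z)$-acyclic, then $\Gamma_ZN$ is $C$-acyclic, so $\Hom(N,\Lambda_ZM)=\Hom(\Gamma_ZN,M)=0$. The rest follows from (S2).

(2) If $y\notin C^\uparrow$, then $\Lambda_{\bar y}M$ is $\emptyset$-local by (1), hence zero. So $\Gamma_yM\simeq\Gamma_y\Lambda_{\bar y}M=0$.

(3) The fiber product is $C$-local. The map from $M$ to it is a $(C\cap Z)$-equivalence, since by (2) the two terms of the form $L_{C\sm Z}(-)$ are $Z$-acyclic. It is a $(C\sm Z)$-equivalence, since $L_{C\cap Z}M\to L_{C\sm Z}L_{C\cap Z}M$ is one.
\end{proof}

\subsection{Finiteness conditions}

The ring $\widehat A_x:=L_xA$ is Noetherian and flat over $A$, and its $\pi_0$ is the completed local ring at $x$. Moreover, $\Lambda_ZN\simeq N\otimes\Lambda_ZA$ for almost perfect $N$ (see \cite[\S7.3]{SAG} for both facts). Put
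\[
Q_C:=\prod_{x\in C}\widehat A_x,\qquad \rho_C(E):=L_C(E\otimes_AQ_C)\in\Mod_{Q_C}.
\]
Note that $\rho_C$ inverts $C$-equivalences.

\begin{lem}\label{lem:Q}
Every $Q_C$-module is supported on $C^\uparrow$, and every almost perfect $Q_C$-module is $C$-local. The algebra $Q_{|T|}$ is faithfully flat over $A$.
\end{lem}

\begin{proof}
A $Q_C$-module $N$ is a retract of $N\otimes_AQ_C$, and $Q_C$ is $C$-local. So Lemma \ref{lem:loc}(2) gives the first claim. If $N$ is almost perfect, then $N\otimes_{Q_C}-$ commutes with products of connective modules, so $N\simeq\prod_{x\in C}N\otimes_{Q_C}\widehat A_x$. The factor at $x$ is almost perfect over $\widehat A_x$, hence complete, hence $\{x\}$-local. Finally, products of flat modules over the Noetherian ring $\pi_0A$ are flat, and $\pi_nA\otimes_{\pi_0A}-$ commutes with products. So $Q_{|T|}$ is flat, and its spectrum surjects onto $|T|$.
\end{proof}

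\begin{defin}
An object $E\in\cD_C(T)$ is \emph{almost perfect}, \emph{perfect}, or a \emph{vector bundle}, if the $Q_C$-module $\rho_C(E)$ is respectively almost perfect, perfect, or finitely generated projective. We call these three properties the \emph{finiteness conditions}.
\end{defin}

For $C=|T|$ these are the usual notions, by faithfully flat descent.

\begin{lem}\label{lem:restrict}
The finiteness conditions are stable under pullback along maps of pairs $f\colon(T',C')\to(T,C)$.
\end{lem}

\begin{proof}
For $x'\in C'$, the $A$-algebra $\widehat{A'}_{x'}$ is $\{f(x')\}$-local, so it receives a map from $\widehat A_{f(x')}$. This gives a map $Q_C\to Q_{C'}$. Base change along it preserves $C$-acyclicity. Hence, by (S3), the map $E\otimes_AQ_{C'}\to\rho_C(E)\otimes_{Q_C}Q_{C'}$ is a $C'$-equivalence. If $\rho_C(E)$ is almost perfect, its target is $C'$-local by Lemma \ref{lem:Q}. So $\rho_{C'}(f^*E)\simeq\rho_C(E)\otimes_{Q_C}Q_{C'}$.
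\end{proof}

\subsection{$G$-bundles}

\begin{defin}
Let $C\subset|Y|$. We denote by $\Coh_C(T)$ and $\Perf_C(T)$ the full subcategories of $\cD_C(T)$ of almost perfect and perfect objects. We denote by $\Bun_C(T)$ the space of tensor functors $\QCoh(BG)\to\cD_C(T)$ that send finite dimensional representations to vector bundles. The letter $\cM$ stands for any of $\Coh$, $\Perf$, $\Bun$.
\end{defin}

By Lemma \ref{lem:restrict}, $\cM_C$ is a prestack over $Y$, contravariant in $C$. We write $\cM_Y$ for $\cM_{|Y|}$.

Let us check that $\Bun_Y(T)$ is the space of $G$-bundles on $T$. In characteristic zero, the finite dimensional representations are compact generators of $\QCoh(BG)$, and they generate its connective part under colimits. A dualizable $A$-module which is connective together with its dual is a vector bundle. So $\Bun_Y(T)$ consists of the tensor functors that preserve connective objects. These are exactly the maps $T\to BG$, by Tannaka duality \cite[Theorem 1.3]{BHL}.

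Let $P,P'$ be $G$-bundles on $T$, and let $\Mod_A\to\mathcal C$ be a tensor functor of presentable stable $\infty$-categories. Write $P_{\mathcal C}$ for the composite $\QCoh(BG)\to\Mod_A\to\mathcal C$. Then
\begin{equation}\label{eq:isom}
\Map(P_{\mathcal C},P'_{\mathcal C})\simeq\Map_{\mathrm{CAlg}_A}\big(\cO(\Isom(P,P')),\,\End(1_{\mathcal C})\big).
\end{equation}
Indeed, $\Isom(P,P')=T\times_{BG\times BG}BG$ is affine, and $\QCoh$ turns this fiber product into a pushout of tensor categories \cite[Theorem 4.7]{BZFN}. Moreover, $A$-linear tensor functors $\Mod_B\to\mathcal C$ are the same as $A$-algebra maps $B\to\End(1_{\mathcal C})$ \cite[\S4.8.5]{HA}. In particular, a trivialization of $P$ on $C$ is an $A$-algebra map $\cO(P)\to L_CA$.

\section{Gluing along subsets}

\subsection{Chain covers}

\begin{defin}
A \emph{system of subsets} of $C$ consists of a finite non-empty poset $K$ with binary meets, and of subsets $C_J\subset C$, for $J\in K$, such that $C_{J\wedge J'}=C_J\cap C_{J'}$. A chain is \emph{covered} if it lies in some $C_J$. The system is a \emph{chain cover} if every chain in $C$ is covered.
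\end{defin}

Limits indexed by $J\in K$ are taken over $K^{\mathrm{op}}$. For a point $x$, put $K_x=\{J\mid x\in C_J\}$. This subposet is upward closed and stable under meets. If it is non-empty it has a least element, so it is weakly contractible. Continuous maps send chains to chains, so chain covers pull back to chain covers.

The following is the main result of this section.

\begin{thm}[Gluing]\label{thm:glue}
Let $(C_J)_{J\in K}$ be a system of subsets of $C\subset|Y|$. If it is a chain cover, then
\[
\cM_C\longrightarrow\lim_{J\in K}\cM_{C_J}
\]
is an equivalence. The converse holds for $\Coh$, for $\Perf$, and for $\Bun$ when $\dim G>0$.
\end{thm}

For two subsets $C_1,C_2$ with union $C$, together with their intersection, the condition is that $C_1\sm C_2$ and $C_2\sm C_1$ are independent. Zariski descent is a special case, and so is the gluing of formal neighbourhoods of closed subsets. The direct statement is proved in \S\ref{ssec:fin}, and the converse in \S\ref{ssec:converse}.

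\subsection{Gluing modules}

\begin{prop}\label{prop:linear}
For a chain cover of $C\subset|T|$, the functor $\cD_C(T)\to\lim_J\cD_{C_J}(T)$ is an equivalence.
\end{prop}

\begin{proof}
An object of the limit is a diagram $M\colon K^{\mathrm{op}}\to\Mod_A$ such that $M_J$ is $C_J$-local and $M_J\to M_{J'}$ is a $C_{J'}$-equivalence for $J'\le J$. The right adjoint of our functor sends $M$ to $\lim_JM_J$. Our functor is conservative, because the $C_J$ cover $C$. So it is enough to show that the counit is invertible. This amounts to the following assertion, for all $x\in|T|$.
\begin{quote}
$\mathrm P(x)$: for every chain cover of every subset of $|T|$, every diagram $M$ as above and every $J\in K_x$, the projection $\lim_KM\to M_J$ is an $\{x\}$-equivalence.
\end{quote}
By Noetherian induction, we may assume $\mathrm P(y)$ for all $y\in\bar x\sm\{x\}$. We may also assume $x\in C$. Replace $C$, $C_J$ and $M_J$ by $C\cap\bar x$, $C_J\cap\bar x$ and $\Lambda_{\bar x}M_J$. By Lemma \ref{lem:loc}(1) and (S2), this preserves the hypotheses and does not change what has to be proved. So we suppose $C\subset\bar x$.

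Adding $x$ to a chain of $C$ now gives a chain of $C$. Hence, for every $J\in K$, the system $(C_{J\wedge J'})_{J'\in K_x}$ is a chain cover of $C_J$. We claim that
\[
u_J\colon M_J\longrightarrow\lim_{J'\in K_x}M_{J\wedge J'}
\]
is an equivalence. Both sides are $C_J$-local, so it suffices to apply $\Gamma_y$ for $y\in C_J$. If $y\neq x$, choose $J'\in K_x$ with $y\in C_{J\wedge J'}$. The projection to $M_{J\wedge J'}$ is a $\{y\}$-equivalence by $\mathrm P(y)$, and so is its composite with $u_J$. If $y=x$, all the maps $M_J\to M_{J\wedge J'}$ are $\{x\}$-equivalences, and $K_x$ is finite and weakly contractible. This proves the claim.

For fixed $J'$, the map $J\mapsto J\wedge J'$ is right adjoint to the inclusion $K_{\le J'}\subset K$, hence cofinal. So $\lim_{J\in K}M_{J\wedge J'}\simeq M_{J'}$. In the composite
\[
\lim_{K}M\longrightarrow\lim_{K_x}M\longrightarrow\lim_{(J,J')\in K\times K_x}M_{J\wedge J'}
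\]
the second map is therefore an equivalence. The composite is $\lim_Ju_J$, so the first map is an equivalence too. Finally, $\Gamma_x$ inverts all the arrows of $M|_{K_x}$, and $K_x$ is finite and weakly contractible. This gives $\mathrm P(x)$.
\end{proof}

\subsection{Gluing the finiteness conditions}\label{ssec:fin}

\begin{lem}\label{lem:finite}
Let $(C_J)$ be a chain cover of $C\subset|T|$, and $E\in\cD_C(T)$. If all the $L_{C_J}E\in\cD_{C_J}(T)$ satisfy one of the finiteness conditions, then $E$ satisfies it.
\end{lem}

\begin{proof}
Partition $C$ according to the least element of $K_x$. This writes $Q_C$ as a finite product of rings $Q_P$, and $\rho_C(E)$ as the product of the modules $L_C(E\otimes Q_P)$. Fix a non-empty part $P$, with least element $J_0$, and put $N=E\otimes Q_P$. We have to show that the $Q_P$-module $L_CN$ satisfies the condition.

Let $J\ge J_0$, so that $P\subset C_J$. Then $L_{C_J}N$ is the factor of $\rho_{C_J}(E)$ corresponding to the factor $Q_P$ of $Q_{C_J}$. So it satisfies the condition over $Q_P$, and it is $P$-local by Lemma \ref{lem:Q}. Hence $L_{C_J}N\simeq L_PN$. It follows that $L_PN$ satisfies the condition, and that $F=\fib(N\to L_PN)$ is $C_J$-acyclic for every $J\ge J_0$.

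Being a $Q_P$-module, $F$ is supported on $P^\uparrow$. If $y\in C$ specializes to $x\in P$, the chain $\{y,x\}$ lies in some $C_J$, and necessarily $J\ge J_0$. So $F$ is $C$-acyclic, and $L_CN\simeq L_PN$.
\end{proof}

\begin{proof}[Proof of the direct statement in Theorem \ref{thm:glue}]
Fix a test scheme. For $\Coh$ and $\Perf$, combine Proposition \ref{prop:linear} with Lemmas \ref{lem:restrict} and \ref{lem:finite}. For $\Bun$, Proposition \ref{prop:linear} shows that tensor functors out of $\QCoh(BG)$ glue, and we apply the two lemmas to the image of each finite dimensional representation.
\end{proof}

\subsection{Uncovered chains}\label{ssec:converse}

For any system of subsets of $C\subset|T|$, define an exact functor on $\Mod_A$ by
\[
\Delta_K(N):=\fib\Big(L_CN\to\lim_{J\in K}L_{C_J}N\Big).
\]

\begin{lem}\label{lem:defect}
Let $V\subset|T|$ be stable under generization, and let $N$ be supported on $V$.
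\begin{enumerate}
\item If every chain in $C\cap V$ is covered, then $\Delta_K(N)=0$.
\item Suppose that chains in $V$ have at most $r+1$ points, and that the chains in $C\cap V$ with at most $r$ points are covered. Let $x_0\sto\cdots\sto x_r$ be an uncovered chain in $C\cap V$. Then $L_{x_0}\cdots L_{x_r}N[-r]$ is a retract of $\Delta_K(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For any subset $C'$, the module $L_{C'\cap V}N$ is supported on $V$, by Lemma \ref{lem:loc}(2). So $N\to L_{C'\cap V}N$ is a $C'$-equivalence, and $L_{C'}N\simeq L_{C'\cap V}N$. Now apply Proposition \ref{prop:linear} to the chain cover $(C_J\cap V)$ of $C\cap V$.

(2) We argue by induction on $r$. Let $P\subset V$ be the set of points of height $r$; it contains $x:=x_r$. There is no specialization between distinct points of $P$. The set $V\sm P$ is stable under generization, and its chains have at most $r$ points. By Lemma \ref{lem:loc}(2), $\Gamma_y$ kills $\prod_{z\in P\sm\{y\}}L_zN$ for $y\in P$. So the fiber of $N\to\prod_{y\in P}L_yN$ is supported on $V\sm P$, and $\Delta_K$ kills it by (1). Therefore $\Delta_K(N_1)$ is a retract of $\Delta_K(N)$, where $N_1:=L_xN$.

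If $r=0$, then $N_1$ is supported at $x$, which lies in $C$ but in no $C_J$. So $\Delta_K(N_1)=N_1$, as required.

Let $r\ge1$, so that $K_x\neq\emptyset$. Consider the fiber sequence
\[
F:=\Gamma_{\bar x}N_1\longrightarrow N_1\longrightarrow N_2.
\]
The module $F$ is supported at $x$, and $N_2$ is supported on $U:=\{x\}^\uparrow\sm\{x\}\subset V\sm P$. We make three observations.
\begin{itemize}
\item By (1), $\Delta_K(N_2)=0$. So $\Delta_K(N_1)\simeq\Delta_K(F)$.
\item The diagram $J\mapsto L_{C_J}F$ vanishes outside the upward closed set $K_x$, so it is the right Kan extension of its restriction to $K_x^{\mathrm{op}}$. Hence $\Delta_K(F)\simeq\Delta_{K_x}(F)$.
\item The module $N_1$ is $C$-local, and $C_J$-local for all $J\in K_x$. So $\Delta_{K_x}(N_1)=0$.
\end{itemize}
Together they give $\Delta_K(N_1)\simeq\Delta_{K_x}(N_2)[-1]$. A chain $\tau\subset C\cap U$ is covered by $(C_J)_{J\in K_x}$ if and only if $\tau\cup\{x\}$ is covered by the original system. So the induction hypothesis applies to $K_x$, $U$, $N_2$ and $x_0\sto\cdots\sto x_{r-1}$. We conclude since $L_{x_{r-1}}N_2\simeq L_{x_{r-1}}N_1$.
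\end{proof}

\begin{lem}\label{lem:blowup}
A chain $x_0\sto\cdots\sto x_r$ of distinct points of $Y$ lifts to a test scheme $\Spec A$, where $A$ is a discrete local domain of dimension $r$ and the lift of $x_0$ is the generic point.
\end{lem}

\begin{proof}
By going down, the chain lifts to the spectrum of the completed local ring at $x_r$ of the truncation of $Y$. Passing to the closure of $x_0$, we may suppose that $Y$ is integral and universally catenary, with generic point $x_0$.

Suppose that $x_j$ has codimension one in $\overline{x_{j-1}}$ for all $0<j<i$, and blow up $\overline{x_i}$. This is an isomorphism near $x_0,\dots,x_{i-1}$. The exceptional divisor cuts out on the strict transform of $\overline{x_{i-1}}$ a Cartier divisor, which surjects onto $\overline{x_i}$. Lift $x_i$ to a generic point of this divisor, and lift $x_{i+1},\dots,x_r$ by properness. Now the codimension condition holds for $j=i$ too. After $r$ steps the chain is saturated. Since the scheme is catenary, its local ring at $x_r$ has dimension $r$.
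\end{proof}

We call an object $e$ of $\cM_Y$, defined on all of $Y$, \emph{non-degenerate} in the following two cases: $e$ is the trivial $G$-bundle and $\dim G>0$; or $e$ is a perfect complex all of whose fibers are non-zero. Let $\Aut_C(e)$ be the prestack of automorphisms of $e$ in $\cM_C$. The next result implies the converse statement in Theorem \ref{thm:glue}.

\begin{prop}\label{prop:converse}
Let $e$ be non-degenerate, and let $(C_J)$ be a system of subsets of $C\subset|Y|$. If the map $\Aut_C(e)\to\lim_J\Aut_{C_J}(e)$ is an equivalence, then $(C_J)$ is a chain cover.
\end{prop}

\begin{proof}
Fix a test scheme $\Spec A$. Let $\fg$ be the perfect $A$-module $\mathrm{Lie}(G)\otimes_kA$ or $\End(e)$, according to the case. For $n\ge1$, let $A'=A\oplus A[n]$ be the trivial square-zero extension. For any subset $C'$, the algebra $L_{C'}A'$ is the trivial square-zero extension of $L_{C'}A$ by $L_{C'}A[n]$. For bundles, \eqref{eq:isom} gives $\Aut_{C'}(e)(A')=G(L_{C'}A')$. For complexes, the endomorphisms of $e$ in $\cD_{C'}(\Spec A')$ are $\fg\otimes_AL_{C'}A'$. In both cases, and naturally in $C'$,
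\[
\fib\big(\Aut_{C'}(e)(A')\to\Aut_{C'}(e)(A)\big)\simeq\Omega^\infty\big(L_{C'}\fg\,[n]\big).
\]
The hypothesis, used for all $n$, therefore implies $\Delta_K(\fg)=0$ on every test scheme.

Suppose that some chain of $C$ is uncovered. Choose one, $x_0\sto\cdots\sto x_r$, with $r$ minimal, and lift it to $T=\Spec A$ as in Lemma \ref{lem:blowup}. By minimality, the chains of $T$ that lie over $C$ and have at most $r$ points are covered. So Lemma \ref{lem:defect}(2), with $V=|T|$, gives
\[
0=L_{x_0}\cdots L_{x_r}\fg\simeq\fg\otimes_AB,\qquad\text{where } B:=L_{x_0}\cdots L_{x_r}A.
\]
Now let $B'$ be a flat Noetherian $A$-algebra with a prime over $x_i$. Then $L_{x_i}B'$ is a completion of a localization of $B'$, so it is again a flat Noetherian $A$-algebra with a prime over $x_i$. For $i>0$ it also has a prime over $x_{i-1}$, by going down. Starting from $B'=A$, we find that $B$ is a non-zero algebra over the fraction field of $A$. The generic fiber of $\fg$ is non-zero, so $\fg\otimes_AB\neq0$. This is a contradiction.
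\end{proof}

\section{The Grassmannian of a subset}

\subsection{Definition}

We fix an object $e$ of $\cM_Y$ defined on all of $Y$. For $\cM=\Bun$ we take the trivial bundle, unless otherwise stated.

\begin{defin}
Let $W'\subset W\subset|Y|$ and $C=|Y|\sm W$. We put
\[
\Gr(W'|W):=\cM_{C\cup W'}\times_{\cM_C}\{e\},\qquad \Gr(W):=\Gr(W|W)=\cM_Y\times_{\cM_C}\{e\}.
\]
\end{defin}

Restriction makes $\Gr(W'|W)$ contravariant in $W'$ and covariant in $W$, and it makes $\Gr(W)$ covariant in $W$. These prestacks commute with base change in $Y$, by construction. We have $\Gr(\emptyset|W)=*$.

\subsection{Comparison with flags}

Let $Z\subset D\subset Y$ be closed. For a test scheme $T=\Spec A$, put $U=T\sm D$, $\widehat T=\Spec\Lambda_ZA$ and $\widehat U=\widehat T\times_TU$. The flag Grassmannian of \cite[\S5.2]{HMV} is the prestack
\[
\Gr(Y;D,Z)\colon\ T\longmapsto\cM(T)\times_{\cM(U)\times_{\cM(\widehat U)}\cM(\widehat T)}\{e\},
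\]
where $\cM(-)$ has its usual meaning on derived schemes. It is shown there to be equivalent to its local variant.

\begin{prop}\label{prop:compare}
There is a natural equivalence $\Gr(Y;D,Z)\simeq\Gr(D\sm Z)$.
\end{prop}

\begin{proof}
Put $C=U\cup Z$. Consider the tensor category $\mathcal P=\QCoh(U)\times_{\QCoh(\widehat U)}\QCoh(\widehat T)$ and the algebra
\[
R:=\End(1_{\mathcal P})=\cO(U)\times_{\cO(\widehat U)}\Lambda_ZA.
\]
For almost perfect $N$ we have $N\otimes\Lambda_ZA\simeq\Lambda_ZN$, so Lemma \ref{lem:loc}(3) gives $N\otimes R\simeq L_CN$. In particular $R\simeq L_CA$, uniquely as $A$-algebras. We obtain tensor functors under $\Mod_A$, natural in $T$:
\[
\mathcal P\longleftarrow\Mod_R\longrightarrow\cD_C(T).
\]
Let $M,N$ be almost perfect $A$-modules. In each of these three categories, the mapping spectrum between the images of $M$ and $N$ is $\Hom_A(M,N\otimes R)$. So the three full subcategories spanned by such images are equivalent. The fiber over $e$ only depends on these subcategories, which settles the cases of $\Coh$ and $\Perf$.

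For $\Bun$, Tannaka duality embeds $\cM(U)\times_{\cM(\widehat U)}\cM(\widehat T)$ into the space of tensor functors $\QCoh(BG)\to\mathcal P$. The unit has endomorphism algebra $R$ in all three categories, so we conclude by \eqref{eq:isom}.
\end{proof}

\begin{rem}[Longer flags]\label{rem:long}
Let $Y=Z_0\supset\cdots\supset Z_{n+1}=\emptyset$ be a flag of closed subsets, with strata $S_i=Z_i\sm Z_{i+1}$. By Lemma \ref{lem:loc}(1), $L_{S_i}$ removes $Z_{i+1}$ and then completes along $Z_i$. Let $C=\bigcup_{i\in\Sigma}S_i$ be any union of strata. Iterating Lemma \ref{lem:loc}(3) gives
\[
L_CA\simeq\lim_{\emptyset\neq\{i_0<\cdots<i_p\}\subset\Sigma}L_{S_{i_0}}\cdots L_{S_{i_p}}A.
\]
By \eqref{eq:isom}, $\Gr(|Y|\sm C)$ thus classifies bundles trivialized on the formal neighbourhoods of the chosen strata, compatibly on all the iterated punctured neighbourhoods. For instance, take a point $p$ on a curve $D$ on a surface $S$ in a threefold $Y$. Trivializing on $Y\sm S$ and along $D\sm\{p\}$ gives the Grassmannian of $(S\sm D)\cup\{p\}$, a set which is not locally closed.
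\end{rem}

\section{Factorization}

\subsection{The general formula}

A simplicial complex on a finite set $I$ is a set of subsets of $I$ which contains $\emptyset$ and is stable under passing to subsets.

\begin{thm}[Factorization]\label{thm:fact}
Let $W=\bigsqcup_{i\in I}W_i$ be a finite partition of a subset of $|Y|$, and let $K$ be a simplicial complex on $I$. If $K$ contains the nerve of the partition, then
\[
\Gr(W)\longrightarrow\lim_{J\in K}\Gr(W_J|W)
\]
is an equivalence. If $e$ is non-degenerate, the converse holds.
\end{thm}

\begin{proof}
Put $C=|Y|\sm W$. The sets $C\cup W_J$, for $J\in K$, form a system of subsets of $|Y|$. A chain $\tau$ lies in $C\cup W_J$ exactly when $J$ contains $\{j\mid\tau\cap W_j\neq\emptyset\}$. So the system is a chain cover if and only if $K$ contains the nerve.

Since $K$ is weakly contractible, the map in the statement is obtained from
\[
\varphi\colon\cM_Y\longrightarrow\lim_{J\in K}\cM_{C\cup W_J}
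\]
by taking fibers over $e\in\cM_C$. Theorem \ref{thm:glue} gives the first claim. Conversely, suppose that the map in the statement is an equivalence. Then the fiber of $\varphi$ at $e$ is contractible, so $\varphi$ induces an equivalence on automorphisms of $e$. We conclude by Proposition \ref{prop:converse}.
\end{proof}

\begin{cor}\label{cor:dim}
Let $X$ be a Noetherian $k$-scheme of dimension $d$, and let $W\subset|X|$ contain no generic point of an irreducible component. For every finite partition of $W$,
\[
\Gr(W)\simeq\lim_{|J|\le d}\Gr(W_J|W),
\]
and the same holds after any base change $Y\to X$. If $d\geq1$ and $e$ is non-degenerate, $d$ cannot be replaced by $d-1$.
\end{cor}

\begin{proof}
Chains in $W$ have at most $d$ points, and the nerve can only shrink under base change. For the last claim, take a chain $x_0\sto\cdots\sto x_d$ of distinct points, and $W_i=\{x_i\}$ for $1\le i\le d$.
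\end{proof}

\begin{eg}
Let $D_1,D_2$ be any closed subsets, and $W=D_1\cup D_2$. No chain meets both $D_1\sm D_2$ and $D_2\sm D_1$. Applying the theorem to the partition formed by these two sets and $D_1\cap D_2$ gives
\[
\Gr(D_1\cup D_2)\simeq\Gr(D_1|W)\times_{\Gr(D_1\cap D_2|W)}\Gr(D_2|W).
\]
On a surface, this treats curves that cross with no trivialization imposed at the crossings. Such pairs are not good in the sense of \cite{HMV}.
\end{eg}

\subsection{Product formulas}

Write $W'\preceq W$ if $W'\subset W$ and $W'$ is independent of $W\sm W'$. This is a partial order, stable under base change.

\begin{lem}\label{lem:excision}
If $W'\preceq W$, the composite $\Gr(W')\to\Gr(W)\to\Gr(W'|W)$ is an equivalence.
\end{lem}

\begin{proof}
Put $C=|Y|\sm W$. The subsets $|Y|\sm W'$ and $C\cup W'$, together with their intersection $C$, form a chain cover of $|Y|$. By Theorem \ref{thm:glue}, $\cM_Y\simeq\cM_{|Y|\sm W'}\times_{\cM_C}\cM_{C\cup W'}$. The composite in the statement is the induced map between the fibers of $\cM_Y\to\cM_{|Y|\sm W'}$ and of $\cM_{C\cup W'}\to\cM_C$.
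\end{proof}

We thus get a \emph{projection} $\Gr(W)\to\Gr(W')$ whenever $W'\preceq W$.

\begin{cor}\label{cor:product}
If $W_1,\dots,W_n$ are pairwise independent, the projections induce an equivalence
\[
\Gr(W_1\cup\dots\cup W_n)\simeq\Gr(W_1)\times\dots\times\Gr(W_n).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:fact} to the complex consisting of $\emptyset$ and the singletons, and then Lemma \ref{lem:excision}.
\end{proof}

\begin{rem}\label{rem:good}
Let $(D_1,Z_1)$ and $(D_2,Z_2)$ be two-step flags in any $Y$, with $D_1\cap D_2\subset Z_1\cap Z_2$ as sets. Then the sets $D_i\sm Z_i$ are independent, and their union is $(D_1\cup D_2)\sm(Z_1\cup Z_2)$. By Proposition \ref{prop:compare}, we get
\[
\Gr(Y;D_1\cup D_2,Z_1\cup Z_2)\simeq\Gr(Y;D_1,Z_1)\times\Gr(Y;D_2,Z_2).
\]
For good pairs on $X\times S$, with $X$ a surface, this is the formula of \cite[Theorem 6.2.1]{HMV}. It now holds for almost perfect complexes as well.
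\end{rem}

\begin{prop}\label{prop:noproduct}
Let $\cM=\Bun$ with $G\neq1$. If $W_1$ and $W_2$ are disjoint but not independent, then $\Gr(W_1\cup W_2)$ and $\Gr(W_1)\times\Gr(W_2)$ are not equivalent.
\end{prop}

\begin{proof}
Say that $x_0\in W_1$ specializes to $x_1\in W_2$. There is a test scheme $T=\Spec A$, with $A$ a complete discrete valuation ring with algebraically closed residue field, whose generic and closed points map to $x_0$ and $x_1$. Since $A$ is complete, \eqref{eq:isom} shows that $\Gr(W_1)(T)$ is contractible. The space $\Gr(W_2)(T)$ classifies bundles with a generic trivialization, so it is a set. On the other hand, $\Gr(W_1\cup W_2)(T)$ is the groupoid of all $G$-bundles on $T$. In it, the trivial bundle has automorphism group $G(A)$, which is non-trivial because $G$ is smooth and non-trivial.
\end{proof}

Theorem \ref{thm:fact}, Corollary \ref{cor:product} and Proposition \ref{prop:noproduct} together prove Theorem \ref{thm:A}. We now allow infinitely many factors.

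\begin{prop}\label{prop:infinite}
Let $\cM$ be $\Perf$ or $\Bun$. Let $(W_i)_{i\in I}$ be any family of pairwise independent subsets, with union $W$. Then $\Gr(W)$ is the restricted product of the $\Gr(W_i)$:
\[
\Gr(W)\simeq\colim_{J\subset I\ \mathrm{finite}}\Gr(W_J)\simeq\colim_{J\subset I\ \mathrm{finite}}\ \prod_{j\in J}\Gr(W_j).
\]
\end{prop}

\begin{proof}
Fix a test scheme, and put $C=|T|\sm W$ and $C^J=|T|\sm W_J$. We have $W_J\preceq W$. So, by Proposition \ref{prop:linear}, the fiber of $L_{C^J}N\to L_CN$ is the fiber of $N\to L_{C\cup W_J}N$, which is supported on $W\sm W_J$. Hence the fiber of $\colim_JL_{C^J}N\to L_CN$ has empty support, and this map is an equivalence.

A perfect module is compact. The algebra $\cO(\Isom(P,P'))$ is smooth, hence compact as an $A$-algebra. Using \eqref{eq:isom} in the second case, we see that the mapping spaces in $\cM_C(T)$ between objects coming from $\cM_Y(T)$ are the colimits of those in the $\cM_{C^J}(T)$. Filtered colimits commute with fibers, and this gives the first equivalence. The second is Corollary \ref{cor:product}.
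\end{proof}

This applies, for example, to the set of all points of a given codimension in a variety. For the closed points of a smooth curve, it is the restricted product familiar from Weil's uniformization.

\begin{rem}[Other coefficients]
Let $\mathcal X$ be a Noetherian algebraic stack over $k$ with quasi-affine diagonal. By \cite[\S1.2]{BHL}, maps $T\to\mathcal X$ are the $k$-linear symmetric monoidal functors between connective almost perfect complexes that preserve finite colimits. Define $\mathcal X_C(T)$ as the space of such functors with values in the objects $E\in\cD_C(T)$ for which $\rho_C(E)$ is connective and almost perfect. The proofs of Lemmas \ref{lem:restrict} and \ref{lem:finite} apply word for word to this condition. So the direct statements of Theorems \ref{thm:glue} and \ref{thm:fact}, and Corollary \ref{cor:product}, hold for $\cM=\mathcal X$ and any map $e\colon Y\to\mathcal X$.
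\end{rem}

\subsection{The simplicial Grassmannian}

Let $X$ be a $k$-scheme of finite type, and take $\cM=\Bun$. We denote by $\mathrm{Gr}(Y;W)$ and $\mathrm{Gr}(Y;W'|W)$ the global sections of our prestacks, that is, their limits over all test schemes over $Y$.

For a Noetherian derived affine scheme $S$, let $\Sub_n(S)$ be the set of $n$-tuples of pairwise independent subsets of $|X\times S|$. These form a simplicial prestack $\Sub_\bullet$. The outer faces drop the first or the last entry, the inner faces take the union of two consecutive entries, and the degeneracies insert $\emptyset$. By Remark \ref{rem:good}, $(D,Z)\mapsto D\sm Z$ maps the simplicial set of good tuples of flags of \cite{HMV} to $\Sub_\bullet(S)$. Since $|X\times S|=|X\times S_{\mathrm{red}}|$, each $\Sub_n$ equals its own de Rham prestack. So any prestack over it carries a flat connection.

\begin{cor}\label{cor:segal}
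The simplicial prestack $\Sub_\bullet$ is $2$-Segal in the sense of \cite{DK}. There is a $2$-Segal simplicial prestack $\mathcal Gr_\bullet\to\Sub_\bullet$ whose fiber at $(W_1,\dots,W_n)\in\Sub_n(S)$ is $\mathrm{Gr}(X\times S;\bigcup_iW_i)$, and
\[
\mathcal Gr_n\simeq\Sub_n\times_{(\Sub_1)^n}(\mathcal Gr_1)^n.
\]
\end{cor}

\begin{proof}
The $2$-Segal conditions for $\Sub_\bullet$ concern tuples in which the first (or last) entry is dropped, or two of the other entries are merged. They hold because a union is independent of a set exactly when each of its terms is.

To make the projections coherent, put
\[
\Phi(Y,W):=\colim_{\widetilde W\succeq W}\mathrm{Gr}(Y;W|\widetilde W).
\]
The indexing poset has least element $W$, and the transition maps are equivalences by Lemma \ref{lem:excision}. So $\Phi(Y,W)\simeq\mathrm{Gr}(Y;W)$. Consider the category of pairs $(Y,W)$ in which an arrow $(Y,W)\to(Y',W')$ is a map $f\colon Y'\to Y$ with $W'\preceq f^{-1}W$. On this category $\Phi$ is a functor: it is the left Kan extension of $\mathrm{Gr}(Y;W|\widetilde W)$ along the coCartesian fibration $(Y,W\preceq\widetilde W)\mapsto(Y,W)$, whose transport is $\widetilde W\mapsto f^{-1}\widetilde W$.

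A simplicial operator replaces the union of a tuple by a subset which is smaller for $\preceq$. So $\Phi(X\times S,\bigcup_iW_i)$ is a presheaf on the category of elements of $\Sub_\bullet$, and this defines $\mathcal Gr_\bullet\to\Sub_\bullet$. Inner faces do not change the union, so the inner faces of $\mathcal Gr_\bullet$ are pulled back from those of $\Sub_\bullet$. Each $2$-Segal square has two parallel inner faces, so it is Cartesian by pasting. The last formula is Corollary \ref{cor:product}.
\end{proof}

\end{document}
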